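\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\op}{{\sf op}}
\newcommand{\M}{M^\bullet}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\DFo}{{\mathcal F}^{\sf op}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lpd}{lpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Regularity and weakly Koszul modules]
{Castelnuovo-Mumford regularity and weakly Koszul modules
by counting generators}
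\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a finitely generated graded module over the quadratic dual of a
noetherian AS regular Koszul quiver algebra. A theorem of Yanagawa identifies
the least $r$ for which the $r^{\rm th}$ syzygy of $N$ is weakly Koszul with
the regularity of the cohomology of the Koszul dual complex of $N$. We deduce
this theorem from the exactness of the Koszul complex and an Euler
characteristic count. The argument uses neither the derived equivalence of
Koszul duality nor the linear part of a resolution, and it applies to every
Koszul quiver algebra. We also give a short proof of Yanagawa's bound $d-2$
for monomial quotients of an exterior algebra on $d\geq 3$ variables.
\end{abstract}

\maketitle

\section{Introduction}
Over a polynomial ring $S=K[x_1,\ldots,x_d]$, the local cohomology of a graded
module tells us which of its truncations have linear resolutions (\cite{EG}).
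The same is true for complexes, and $S$ can be replaced by any noetherian AS
regular Koszul quiver algebra $A$. We write $\m=A_{\geq 1}$.

\begin{thm}[{\cite{Jor}, \cite[Theorem~1.2]{Y06}}]\label{complexes}
Let $\M$ be a bounded complex of finitely generated graded $A$-modules, and
$(\M)_{\geq r}$ its subcomplex with terms $(M^i)_{\geq r-i}$. Then
$(\M)_{\geq r}$ has an $r$-linear projective resolution if and only if
$H^i_\m(\M)_j=0$ whenever $i+j>r$.
\end{thm}

The least such $r$ is the {\it regularity} $\reg(\M)$.

Over the quadratic dual $B=A^!$, syzygies play the role of truncations. For a
graded $B$-module $N$, put $N_{\gen{l}}=B\cdot N_l$. As in \cite{Y06}, $N$ is
called {\it weakly Koszul}, or {\it componentwise linear}, if every
$N_{\gen{l}}$ has a linear resolution. Let $\lpd(N)$ be the infimum of the
integers $r\geq 0$ for which the syzygy $\Omega_r(N)$ is weakly Koszul.
Martinez-Villa and Zacharia \cite{MZ} showed that it is finite when $N$ is
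finitely generated. The main theorem of \cite{Y06} computes it.

\begin{thm}[{Yanagawa, \cite[Theorem~4.7]{Y06}}]\label{main}
Let $N\neq 0$ be a finitely generated graded left $B$-module, and
$N'=\Hom_B(N,B)$. Then
$$\lpd(N)=\reg(\,\cH\circ\DFo(N')\,)
=\max\{\,\reg(H^i(\DFo(N')))+i\mid i\in\ZZ\,\}.$$
Here $\DFo$ is the Koszul duality functor for right modules, and $\cH$
replaces a complex by its cohomology with zero differential.
\end{thm}

The proof in \cite{Y06} has three ingredients. The first is the equivalence
between the derived categories of $A$ and $B$ (\cite{BGS}). The second is a
spectral sequence which identifies the linear part of a minimal resolution,
following \cite{EFS}. The third is the theorem that a module is weakly Koszul
exactly when this linear part is acyclic, which is adapted from \cite{Y00}
(see also \cite{R}, \cite[\S5]{IR}). The version for connected Koszul
algebras in \cite[Theorem~3.9]{Y09} is proved in the same way. Recently
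Bouhada \cite{Bo} replaced the spectral sequence by the perturbation lemma,
keeping the derived equivalence and taking acyclicity of the linear part as
the definition.

Our proof uses none of the three. In \S3 we recall the complex $F(N)$ of
projective $A$-modules obtained by dualizing the Koszul complex of $N$. Taking
a syzygy of $N$ truncates the homology modules $H_l(N)$ of $F(N)$. So the
problem is to show that $N$ is weakly Koszul if and only if each $H_l(N)$ has
an $l$-linear resolution, and the difficulty is in the ``if'' part. Filter $N$
by the degrees of its generators, with quotients $V^l$. If $H_l(N)$ has an
$l$-linear resolution, then $F(V^l)$ embeds in it. By an Euler characteristic
count, the sources and the targets of these embeddings have the same total
number of generators in each degree. Hence all the embeddings are
isomorphisms, and this says that $N$ is weakly Koszul (Theorem~\ref{wKos}).

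The filtration is familiar from \cite{MZ, R}. The work closest to ours is that
of Madsen \cite{Mad}, who defines weakly Koszul modules by the linearity of
their Ext modules. He computes the homology of the dual complex from this
filtration, as we do in the easy direction, and in the other direction he
transports truncations through the derived equivalence. What we add is the
count which replaces that step. The lemmas of \S\S2--3 are standard in
substance, and we prove them so that nothing depends on \cite{Y06}.

Finally, let $J$ be a monomial ideal of $E=\bigwedge\gen{y_1,\ldots,y_d}$ with
$d\geq 3$. The bound $\lpd(E/J)\leq d-2$ is derived in
\cite[Proposition~4.15]{Y06} from Alexander duality and depth estimates for
Ext modules, and the later treatment \cite{OY} also goes through Alexander
duality. In Proposition~\ref{d-2} we read the bound directly from $F(E/J)$.

\section{Preliminaries}
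Let $K$ be a field, $Q$ a finite quiver, and $A=KQ/I$, where
$I\subset (KQ)_{\geq 2}$ is a graded ideal for the grading by path length. Put
$R=A_0=\bigoplus_v Ke_v$, where $v$ runs over the vertices. We write $\otimes$
for $\otimes_R$ and $(-)^*$ for the $K$-dual. A reader interested only in $S$
and $E$ may take $R=K$.

Modules, $\Hom$ and $\Ext$ are graded, and $M(n)_j=M_{n+j}$. Except for local
cohomology modules, our modules have finite dimensional components and vanish
in low degrees. Such modules have minimal projective resolutions. A projective
right module $P$ generated in degree $j$ is isomorphic to $P_j\otimes A$. Since
$R$ is semisimple, a map between two such modules is injective (resp.\
bijective) as soon as it is so in degree $j$.

For a module or a bounded complex $\M$, put
$$\beta^{i,j}(\M)=\dim_K\Tor^A_{-i}(R,\M)_j,\qquad
\reg(\M)=\sup\{\,i+j\mid\beta^{i,j}(\M)\neq 0\,\}.$$
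Thus $\beta^{i,j}$ counts the generators of degree $j$ in the term $P^i$ of a
minimal projective resolution. The resolution is {\it $l$-linear} if
$\beta^{i,j}=0$ for $i+j\neq l$. The zero module has regularity $-\infty$ and
an $l$-linear resolution for every $l$. We use the same definitions for right
modules.

From now on $A$ is {\it Koszul}, that is, $R$ has a $0$-linear resolution. Its
quadratic dual is $B=A^!=KQ^\op/(I_2^\perp)$, where the paths
$\beta^\op\alpha^\op$ form the basis dual to the paths $\alpha\beta$ of length
two. Put $\n=B_{\geq 1}$. Sums over $\alpha$ run over the arrows of $Q$. We
need the following basic fact on Koszul algebras.

\begin{thm}[{\cite[\S2, in particular Theorem~2.6.1]{BGS}}]\label{Koszul}
The algebras $A^\op$ and $B$ are Koszul, and $B^!\cong A$. The Koszul complex
$$\cdots\to A_2^*\otimes B\to A_1^*\otimes B\to A_0^*\otimes B\to 0,\qquad
\xi\otimes b\mapsto\sum_\alpha\xi\alpha\otimes\alpha^\op b,$$
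is a minimal projective resolution of the right $B$-module $R$. Here $A_k^*$
is placed in degree $k$, and $(\xi\alpha)(a)=\xi(\alpha a)$.
\end{thm}

\begin{lem}\label{truncate}
Let $\M$ be a bounded complex of left or right modules over $A$ or $B$. Then
$(\M)_{\geq r}$ has an $r$-linear resolution if and only if $\reg(\M)\leq r$.
\end{lem}

\begin{proof}
By symmetry we may consider left $B$-modules. Then $\Tor^B(R,\M)$ is computed
by the total complex of the spaces $A_k^*\otimes M^p_q$. Such a space has
cohomological degree $i=p-k$ and internal degree $j=q+k$, so $i+j=p+q$.
Passing to $(\M)_{\geq r}$ therefore deletes exactly the terms with $i+j<r$.
This kills $\beta^{i,j}$ for $i+j<r$ and does not change it for $i+j>r$.
\end{proof}

The algebra $A$ is {\it AS regular} if it has finite global dimension $d$, the
functors $\Ext^i(-,A)$ with $i\neq d$ vanish on graded simple left and right
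modules, and $\Ext^d(-,A)$ gives a bijection between graded simple left and
right modules, up to isomorphism and shift. The next result serves only to
match our definition of $\reg$ with the one by local cohomology. Its proof is
the minimality argument of \cite[Theorem~2.9]{Y06} with local duality removed.

\begin{prop}[cf.\ \cite{EG, Jor}]\label{local}
If $A$ is noetherian and AS regular, and $\M$ is a bounded complex of finitely
generated $A$-modules, then
$$\reg(\M)=\sup\{\,i+j\mid H^i_\m(\M)_j\neq 0\,\},$$
where $H^i_\m(-)=\varinjlim\Ext^i_A(A/\m^n,-)$.
\end{prop}

\begin{proof}
Since $R$ has a linear resolution, $\Ext^d_A(R,A)$ is generated in degree
$-d$, so it is $R(d)$. Induction on $n$ shows that $\Ext^i_A(A/\m^n,A)=0$ for
$i\neq d$, and that $\Ext^d_A(A/\m^n,A)$ embeds in $\Ext^d_A(A/\m^{n+1},A)$
with cokernel concentrated in degree $-d-n$. Hence $H^i_\m(Ae_v(-j))=0$ for
$i\neq d$, and the top degree of $H^d_\m(Ae_v(-j))$ is $j-d$.

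Let $P^\bullet$ be the minimal projective resolution of $\M$, which is
bounded, and put $T^i=H^d_\m(P^i)$. The vanishing just proved gives
$H^{i+d}_\m(\M)\cong H^i(T^\bullet)$. We may assume $P^\bullet\neq 0$. Put
$s=\reg(\M)$. Then $T^i$ vanishes in degrees $>s-i-d$, so the supremum is at
most $s$.

Take the least $i$ such that $P^i$ has a minimal generator of degree $j:=s-i$.
Then $T^i_{j-d}\neq 0$ and $T^{i+1}_{j-d}=0$. Moreover $P^{i-1}$ is generated
in degrees $\leq j$. By minimality, it maps into the summand of $P^i$
generated in degrees $<j$, so $T^{i-1}\to T^i$ is zero in degree $j-d$. Thus
$H^{i+d}_\m(\M)_{j-d}\neq 0$.
\end{proof}

Lemma~\ref{truncate} and Proposition~\ref{local} together prove
Theorem~\ref{complexes}.

\section{Koszul duality}
In this section $A$ is any Koszul quiver algebra. For a left $B$-module $N$,
define a chain complex $F(N)$ of right $A$-modules by
$$F_l(N)=\Hom_R(N_l,A)\cong N_l^*\otimes A,\qquad
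(\partial f)(x)=\sum_\alpha\alpha f(\alpha^\op x)\quad(x\in N_{l-1}).$$
We place $\Hom_R(N_l,A_i)$ in degree $l+i$. Then $\partial$ preserves degrees,
and $F_l(N)$ is a projective module generated in degree $l$, with
$\dim_K F_l(N)_l=\dim_K N_l$. Write $H_l(N)$ for the $A$-module $H_l(F(N))$.

Since $\Hom_R(N_l,A_i)=(A_i^*\otimes N_l)^*$, the complex $F(N)$ is, in each
internal degree, the $K$-dual of the Koszul complex tensored over $B$ with
$N$. So Theorem~\ref{Koszul} gives natural isomorphisms
\begin{equation}\label{Tor}
H_l(N)_{l+i}\cong(\Tor_i^B(R,N)_{l+i})^*.
\end{equation}
In particular, $H_l(N)$ vanishes in degrees $<l$, and
\begin{gather}
H_l(N)_l\cong((N/\n N)_l)^*,\label{top}\\
\reg(N)\leq l\iff H_j(N)=0\ \text{ for all } j>l.\label{vanish}
\end{gather}
The functor $F$ is exact and contravariant. Hence an exact sequence
$0\to U\to N\to V\to 0$ yields an exact sequence of $A$-modules
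\begin{equation}\label{les}
\cdots\to H_{l+1}(U)\to H_l(V)\to H_l(N)\to H_l(U)\to H_{l-1}(V)\to\cdots.
\end{equation}

\begin{lem}\label{syzygy}
We have $H_{l+r}(\Omega_r(N))\cong H_l(N)_{\geq l+r}$ for all $l\in\ZZ$ and
$r\geq 0$.
\end{lem}

\begin{proof}
Let $P\to N$ be a projective cover. By \eqref{Tor}, $H_l(P)$ is concentrated
in degree $l$. By \eqref{top}, $H_l(N)\to H_l(P)$ is bijective in that degree.
So this map is onto for every $l$, with kernel $H_l(N)_{\geq l+1}$. Now
\eqref{les} identifies the kernel with $H_{l+1}(\Omega_1(N))$, and the lemma
follows by induction on $r$.
\end{proof}

\section{Weakly Koszul Modules}
We keep the setting of \S3. Let $U^l$ be the submodule of $N$ generated by the
elements of degree $\leq l$, and put $V^l=U^l/U^{l-1}$. Then $V^l$ is generated
in degree $l$. Since $U^l=0$ for $l\ll 0$ and $N_t\subset U^t$, we have
\begin{equation}\label{count V}
\sum_l\dim_K V^l_t=\dim_K N_t\qquad\text{for all } t.
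\end{equation}

\begin{thm}[{cf.\ \cite{MZ, Mad}, \cite[Theorem~4.4]{Y06}}]\label{wKos}
The following conditions on $N$ are equivalent.
\begin{itemize}
\item[(1)] $N$ is weakly Koszul.
\item[(2)] The $B$-module $V^l$ has an $l$-linear resolution for all $l$.
\item[(3)] The $A$-module $H_l(N)$ has an $l$-linear resolution for all $l$.
\end{itemize}
\end{thm}

\begin{proof}
We have $(U^l)_{\geq l}=N_{\gen{l}}$ and $(V^l)_{\geq l}=V^l$. By
Lemma~\ref{truncate} and \eqref{vanish}, condition (1) says that $H_j(U^l)=0$
whenever $j>l$, and (2) says that $H_j(V^l)=0$ whenever $j>l$.

Since $N/U^l$ vanishes in degrees $\leq l$, the sequence \eqref{les} shows
that $H_l(N)\cong H_l(U^l)$. So we have a map
$$\varepsilon:H_l(V^l)\longrightarrow H_l(U^l)\cong H_l(N).$$
It is bijective in degree $l$ by \eqref{top}, because $V^l$, $U^l$ and $N$ all
have $N_l/B_1N_{l-1}$ as their space of minimal generators of degree $l$.

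\smallskip

$(1)\Leftrightarrow(2)$. Suppose that $H_j(U^{l-1})=0$ for all $j>l-1$, as is
the case for $l\ll 0$. Applying \eqref{les} to
$0\to U^{l-1}\to U^l\to V^l\to 0$, we get
\begin{equation}\label{UV}
H_j(V^l)\cong H_j(U^l)\qquad\text{for all } j\geq l.
\end{equation}
The equivalence follows by induction on $l$.

\smallskip

$(2)\Rightarrow(3)$. Now \eqref{UV} holds for every $l$, so $\varepsilon$ is
an isomorphism. The complex $F(V^l)$ ends at $F_l(V^l)$ and is exact at all
other terms. Hence it is an $l$-linear resolution of $H_l(N)$.

\smallskip

$(3)\Rightarrow(2)$. Write the minimal resolution of $H_l(N)$ as
$$G^l:\ \cdots\to G^l_{l+2}\to G^l_{l+1}\to G^l_l\to 0,$$
so that $G^l_t$ is generated in degree $t$. Put $b^l_t=\dim_K(G^l_t)_t$, with
$b^l_t=0$ for $t<l$. Since $F(V^l)$ is a complex of projectives ending at
$F_l(V^l)$, the map $\varepsilon$ lifts to a chain map
$\varphi:F(V^l)\to G^l$.

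We claim that every $\varphi_t:F_t(V^l)\to G^l_t$ is injective. It is enough
to check this in degree $t$. For $t=l$, it holds because $\varepsilon$ is
bijective in degree $l$. For $t>l$, we have $H_t(V^l)_t=0$ by \eqref{top} and
$F_{t+1}(V^l)_t=0$, so $\partial$ is injective on $F_t(V^l)_t$. By induction,
$\partial\varphi_t=\varphi_{t-1}\partial$ is also injective there, and the
claim follows. Thus
\begin{equation}\label{ineq}
\dim_K V^l_t\leq b^l_t\qquad\text{for all } l,t.
\end{equation}

Next fix $t$, and for a right $A$-module $M$ consider the finite sum
$$\chi(M)=\sum_i(-1)^i\dim_K\Tor^A_i(M,R)_t.$$
It is additive on short exact sequences, and it is zero if $M$ vanishes in
degrees $\leq t$. Therefore
$$\sum_l(-1)^l\chi(H_l(N))=\sum_l(-1)^l\chi(F_l(N)),$$
and both sums are finite. On the left, $\chi(H_l(N))=(-1)^{t-l}b^l_t$. On the
right, only $l=t$ contributes, and $\chi(F_t(N))=\dim_K N_t$. Hence
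\begin{equation}\label{count G}
\sum_l b^l_t=\dim_K N_t.
\end{equation}
Comparing \eqref{count V} with \eqref{count G}, we see that \eqref{ineq} is
always an equality. So $\varphi:F(V^l)\to G^l$ is an isomorphism, and
$H_j(V^l)=0$ for all $j>l$.
\end{proof}

\begin{thm}\label{formula}
Let $A$ be any Koszul quiver algebra, $N$ a left $A^!$-module, and $r\geq 0$.
Then $\Omega_r(N)$ is weakly Koszul if and only if $\reg(H_l(N))\leq l+r$ for
all $l$. In particular, if $N\neq 0$ then
$$\lpd(N)=\sup\{\,\reg(H_l(N))-l\mid l\in\ZZ\,\}.$$
\end{thm}

\begin{proof}
By Theorem~\ref{wKos} and Lemma~\ref{syzygy}, $\Omega_r(N)$ is weakly Koszul
if and only if $H_l(N)_{\geq l+r}$ has an $(l+r)$-linear resolution for all
$l$. By Lemma~\ref{truncate}, this means that $\reg(H_l(N))\leq l+r$ for all
$l$. If $N\neq 0$, then some $H_l(N)$ has a minimal generator of degree $l$ by
\eqref{top}, so the supremum is nonnegative.
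\end{proof}

Theorem~\ref{main} is this formula written with $\Hom_B(-,B)$ in place of the
$K$-dual.

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $\DFo(N')$ has $i^{\rm th}$ term $N'_i\otimes A$, generated in
degree $-i$, and differential
$f\otimes a\mapsto\sum_\alpha f\alpha^\op\otimes\alpha a$.

The quadratic dual $B$ of an AS regular Koszul algebra is finite dimensional
and selfinjective (\cite[Theorem~5.1]{M99}). Every graded simple $A$-module
has projective dimension $d$, so Theorem~\ref{Koszul}, with $A$ and $B$
interchanged, shows that every $Be_v$ has top degree $d$. Hence the $Be_v$ are
the injective hulls of the distinct simple modules placed in degree $d$. In
other words, $B$ is a Frobenius algebra with a nondegenerate form
$(a,b)\mapsto\lambda(ab)$, where $\lambda\in B_d^*$. Let $\nu$ be the graded
automorphism of $B$ with $\lambda(ab)=\lambda(\nu(b)a)$, and let $\tilde N$ be
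$N$ with $B$ acting through $\nu$. Twisting by a graded automorphism does not
change $\lpd$.

The map $f\mapsto\lambda\circ f$ identifies $N'_i$ with $(\tilde N_{d-i})^*$.
It respects the right $B$-actions, since $\lambda(f(x)b)=\lambda(f(\nu(b)x))$.
So it identifies $\DFo(N')^i$ with $F_{d-i}(\tilde N)(d)$, compatibly with the
differentials. For $l=d-i$ we obtain
$$\reg(H^i(\DFo(N')))+i=\reg(H_l(\tilde N))-l.$$
By Theorem~\ref{formula}, the supremum of these numbers is
$\lpd(\tilde N)=\lpd(N)$. It is also the regularity of
$\cH\circ\DFo(N')=\bigoplus_iH^i(\DFo(N'))[-i]$. It is finite and attained,
because $\dim_K N<\infty$ and $A$ is noetherian of finite global dimension. By
Proposition~\ref{local} for $A^\op$, all these regularities agree with the
ones defined by local cohomology.
\end{proof}

We now take $A=S=K[x_1,\ldots,x_d]$ and $B=E=\bigwedge\gen{y_1,\ldots,y_d}$,
with the $\ZZ^d$-gradings in which $x_k$ and $y_k$ have the $k^{\rm th}$ unit
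vector $\be_k$ as their degree.

\begin{prop}[{\cite[Proposition~4.15]{Y06}}]\label{d-2}
Let $d\geq 3$, and let $J\subsetneq E$ be a monomial ideal. Then
$\Omega_{d-2}(E/J)$ is weakly Koszul. In particular, $\lpd(E/J)\leq d-2$.
\end{prop}

\begin{proof}
Put $H_l=H_l(E/J)$. The complex $F(E/J)$ is $\ZZ^d$-graded, with one summand
$S(-\deg y)$ for each monomial $y\notin J$. Since $\deg y\in\{0,1\}^d$,
multiplication by $x_k$ from degree $\ba$ to degree $\ba+\be_k$ is bijective
on $F(E/J)$ whenever $a_k\geq 1$. The same then holds on $H_l$; that is, $H_l$
is squarefree in the sense of \cite{Y00}. The Koszul complex of
$x_1,\ldots,x_d$ on $H_l$ is the cone of multiplication by $x_k$ on the Koszul
complex of the other variables, so it is exact in every degree $\ba$ with
$a_k\geq 2$. Hence $\Tor^S_i(H_l,K)$ vanishes in total degrees $>d$ for all
$i$. It follows that $\reg(H_l)\leq d$, with equality only if $H_l$ has a
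minimal generator of degree $d$.

By Theorem~\ref{formula}, we have to show that $\reg(H_l)\leq l+d-2$. For
$l\geq 2$ we have just done so. The map $F_1(E/J)\to F_0(E/J)=S$ is given by
the variables $x_k$ with $y_k\notin J$. Its cokernel $H_0$ has regularity $0$.
Its kernel is generated by the Koszul relations, so $H_1$ is generated in
degree $2<d$. Therefore $\reg(H_1)\leq d-1$.
\end{proof}

\begin{rem}
The bound is sharp, as shown in \cite{OY}. Suppose that the monomials outside
$J$ are the faces of a $d$-gon. For $\ba\in\NN^d$, the space $(H_2)_\ba$
consists of the $1$-cycles of the subgraph induced on the support of $\ba$.
Hence $H_2\cong S(-d)$, and Theorem~\ref{formula} with Proposition~\ref{d-2}
gives $\lpd(E/J)=d-2$.
\end{rem}

\end{document}
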